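\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rcas}{\mathsf{RCA}_0^*}
\newcommand{\wkls}{\mathsf{WKL}_0^*}
\newcommand{\rt}{\mathsf{RT}^2_2}
\newcommand{\cac}{\mathsf{CAC}}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\Rfl}{\mathsf{Ref}}
\newcommand{\PB}{\mathsf{PB}}
\newcommand{\IS}{\mathsf{I}\Sigma}
\newcommand{\BS}{\mathsf{B}\Sigma}
\newcommand{\idz}{\mathsf{I}\Delta_0}
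\newcommand{\expax}{\mathsf{exp}}
\newcommand{\Cod}{\mathrm{Cod}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\uh}{{\upharpoonright}}

\title{The first-order part of Ramsey's theorem for pairs\\ over a weak base theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We axiomatize the first-order consequences of $\rcas+\rt$, and likewise those of $\rcas+\cac$ and $\rcas+\ads$. Apart from $\BS_1+\expax$, the axioms are one Ramsey-theoretic sentence about definable cuts and a reflection scheme common to the three principles. A scheme is necessary: although the three first-order theories are contained in $\BS_2$, none of them has an axiomatization of bounded quantifier complexity. We also axiomatize the first-order consequences of $\rcas+\neg\IS^0_1$, by a piecewise form of collection.
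\end{abstract}

\section{Introduction}

A standard way to measure a theorem of infinite combinatorics is to determine its first-order part, that is, its consequences in the language of first-order arithmetic. Much of the work on this question concerns Ramsey's theorem for pairs $\rt$, the chain-antichain principle $\cac$ and the ascending-descending sequence principle $\ads$. Throughout the paper, $\PP$ stands for any one of these three. Over the usual base theory $\rca$ each of them implies $\BS^0_2$, and this is now known to be optimal.

\begin{theorem}[\cite{csy} for $\ads$ and $\cac$; Hwang, as stated in \cite{patey}, for $\rt$]\label{thm:hwang}
$\rca+\PP$ is $\Pi^1_1$-conservative over $\rca+\BS^0_2$.
\end{theorem}

Less is known over the weaker base theory $\rcas$ of Simpson and Smith \cite{ss}, which lacks $\Sigma^0_1$-induction. There the principles only ask for unbounded solutions, and they are $\forall\Pi^0_3$-conservative but not arithmetically conservative \cite{fkk,kky}. Recent work has examined the cost of this conservativity. The principle $\rt$ has non-elementary speedup over $\rcas$ \cite{kwy}, while Kowalik \cite{kowalik} proved that $\cac$ is polynomially simulated with respect to $\forall\Pi^0_3$ sentences; see \cite{ks} for the cohesive and stable Ramsey theorems. These results concern the sentences for which the principles add nothing to the base theory. Our aim is to describe everything that they do add.

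The problem goes back to Ko\l{}odziejczyk, Kowalik and Yokoyama \cite{kky}. They axiomatized the first-order part of $\rcas+\mathsf{RT}^n_2$ for $n\geq3$. For pairs they left the problem open and obtained the following partial answer.

\begin{theorem}[{\cite[Section 4]{kky}}]\label{thm:kky}
The first-order part of $\rcas+\rt$ follows from $\IS_2$. It contains every sentence provable both in $\BS_2$ and in $\rcas+\neg\IS^0_1$. Over $\neg\IS_1$, it is axiomatized by $\BS_1+\expax$ and Ramsey's theorem for $\Delta_1$-definable colourings of pairs with $\Delta_1$-definable solutions.
\end{theorem}

In view of Theorem~\ref{thm:hwang}, the missing case is $\IS_1+\neg\BS_2$. An expansion of such a model to $\rcas+\PP$ must contain a set for which $\Sigma_1$-induction fails. That set is not computable, so it is unclear how a first-order sentence could refer to it. We show that a trace of it is always definable.

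Let $M\vDash\BS_1+\expax$. Call a $\Delta_1$-definable function $\ell\colon M\to[0,b]$ \emph{convergent} if for every $u$, either $\ell(t)>u$ for all large $t$, or $\ell(t)<u$ for all large $t$. The numbers $u$ of the first kind form a proper cut $\lim\ell$, which we call a \emph{limit cut}. Note that $b-\ell$ is convergent whenever $\ell$ is. For a coded increasing sequence $s=(s_0,\dots,s_b)$ and a cut $L<b$, put
\[
M[s,L]=\{x\in M\colon x\leq s_k\text{ for some }k\in L\}.
\]
The sequence is \emph{sparse} if $2^{s_k}<s_{k+1}$ for all $k<b$. The following are first-order sentences, where $\varphi(x)$ is any first-order formula.

\begin{description}
\item[$\Cut(\PP)$] \emph{Every limit cut, together with its coded subsets, satisfies $\PP$.}
\item[$\Rfl(\varphi)$] \emph{For every convergent $\ell\colon\nn\to[0,b]$ and every $c\geq b$, there are $L\in\{\lim\ell,\lim(b-\ell)\}$ and a sparse sequence $(s_0,\dots,s_b)$ with $s_0>c$ such that, for all $x\leq c$, $\varphi(x)$ holds if and only if it holds in $\nn[s,L]$.}
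\end{description}

Our main result is the following.

\begin{theorem}\label{thm:main}
The first-order consequences of $\rcas+\PP$ are axiomatized by
\[
\RR(\PP)\;=\;\BS_1+\expax+\Cut(\PP)+\{\IS_1\Rightarrow\Rfl(\varphi)\colon\varphi\text{ a first-order formula}\}.
\]
\end{theorem}

Thus the three theories differ in a single sentence. Since they all follow from $\BS_2$, one might expect finitely many instances of the scheme to suffice. We show that this is false in a strong sense.

\begin{theorem}\label{thm:unbounded}
For every $m$, some first-order consequence of $\rcas+\ads$ does not follow from the $\Sigma_m$ consequences of $\wkls+\rt$, even together with all first-order consequences of $\rcas+\neg\IS^0_1$. In particular, $\RR(\PP)$ has no axiomatization of bounded quantifier complexity.
\end{theorem}

We also identify the theory $\rcas+\neg\IS^0_1$ from Theorems~\ref{thm:kky} and~\ref{thm:unbounded} at the first-order level. Consider the scheme of \emph{piecewise collection}.

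\begin{description}
\item[$\PB(\varphi)$] \emph{There is $d$ such that for all $p$ and $b$, if $\forall x{<}b\,\exists y\,\varphi(x,y,p)$, then $[0,b)$ has a coded partition into $d$ possibly empty parts, each part $X$ satisfying $\exists z\,\forall x{\in}X\,\exists y{<}z\,\varphi(x,y,p)$.}
\end{description}

\begin{theorem}\label{thm:pb}
The first-order consequences of $\rcas+\neg\IS^0_1$ are axiomatized by $\BS_1+\expax$ and the sentences $\PB(\varphi)$ for all first-order $\varphi$.
\end{theorem}

Theorem~\ref{thm:hwang} is used only once, to handle models of $\BS_2$ in the proof of Theorem~\ref{thm:main}. The other two theorems do not depend on it.

The key observation behind Theorem~\ref{thm:main} is that $\ads$ makes $\lim\ell$ or $\lim(b-\ell)$ a $\Sigma^0_1$-definable cut. A self-embedding argument then copies the model onto an initial segment of the form $M[s,L]$. This argument combines Friedman's self-embedding method (see \cite{kaye-book}) with the back-and-forth technique for models of collection without induction from \cite{kaye,fkwy}. The proof of Theorem~\ref{thm:unbounded} builds cuts from nested intervals, in the manner of Kirby and Paris \cite{kp}, and hides an arbitrary subset of $\omega$ in them. Its central lemma is analogous to retagging in Steel forcing \cite{steel}.

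Section~\ref{sec:prelim} collects the facts we need, and Section~\ref{sec:types} sets up the back-and-forth technique. Theorems~\ref{thm:main}, \ref{thm:pb} and~\ref{thm:unbounded} are proved in Sections~\ref{sec:axioms}, \ref{sec:pb} and~\ref{sec:unbounded}, respectively.

\section{Preliminaries}\label{sec:prelim}

Our notation mostly follows \cite{kowalik}, and general background is in \cite{hp,kaye-book}. Formula classes without the superscript $0$ do not allow set parameters. We regard $\IS_1$ and $\BS_2$ as single sentences, which is possible over $\idz+\expax$. Finite objects are identified with their codes. We put $2_0(x)=x$ and $2_{k+1}(x)=2^{2_k(x)}$.

A \emph{cut} is a nonempty initial segment closed under successor, and $L<b$ means $b\notin L$. The family $\Cod(M/L)$ consists of the intersections of $L$ with sets coded in $M$, and $\SSy(M)=\Cod(M/\omega)$, where $\omega$ is the standard cut.

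The theory $\rcas$ proves $\BS^0_1$. In a model of $\rcas$, the scheme $\IS^0_1$ fails iff there is a $\Sigma^0_1$-definable proper cut, iff some unbounded set does not have finite subsets of all sizes. For every $\Sigma^0_1$-definable proper cut $L$, there is an unbounded set whose increasing enumeration has the form $(a_k)_{k\in L}$; see \cite[Section 2]{kowalik}.

\begin{fact}[\cite{ss}]\label{fact:ss}
If $(M,A)\vDash\BS_1(A)+\expax$, then $M$ with its $\Delta_1(A)$-definable sets is a model of $\rcas$. If $K$ is a proper cut of $M\vDash\idz+\expax$ closed under exponentiation, then $(K,\Cod(M/K))\vDash\wkls$.
\end{fact}

\begin{fact}[\cite{cm}; see {\cite[Lemma 1]{kky}}]\label{fact:cm}
In a model of $\rcas$, any two disjoint bounded $\Sigma^0_1$-definable sets are separated by a coded set.
\end{fact}

Applying Fact~\ref{fact:cm} to the binary digits of values, we see that every $\Sigma^0_1$-definable partial function with bounded domain and range has a coded extension.

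An \emph{instance} of $\ads$, $\cac$ or $\rt$ is, respectively, a linear order, a partial order or a $2$-colouring of pairs. A \emph{solution} is a set on which the linear order agrees with $\leq$ or with $\geq$, a chain or antichain, or a homogeneous set. The principle $\PP$ says that every instance on $\nn$ has an unbounded solution. The implications $\rt\Rightarrow\cac\Rightarrow\ads$ hold over $\rcas$ \cite{fkk}.

Let $L<b$ be a cut. We say that $L$ \emph{satisfies} $\PP$ if every coded instance on $[0,b]$ has a coded solution whose intersection with $L$ is cofinal in $L$. By overspill, this does not depend on $b$ and is the same as $(L,\Cod(M/L))\vDash\PP$, where coded binary relations are allowed as instances. This is the precise meaning of $\Cut(\PP)$.

\begin{fact}[{\cite[Theorem 3]{kky}, \cite[Section 3]{fkk}}]\label{fact:transfer}
Let $L$ be a $\Sigma^0_1$-definable proper cut in $(M,\X)\vDash\rcas$. Then $(M,\X)\vDash\PP$ iff $L$ satisfies $\PP$.
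\end{fact}

\begin{lemma}\label{lem:segment}
Let $M\vDash\idz+\expax$, let $L<b$ be a cut, and let $s=(s_0,\dots,s_b)$ be increasing. Suppose that $K=M[s,L]$ contains $b$ and is closed under exponentiation. If $L$ satisfies $\PP$ in $M$, then $(K,\Cod(M/K))\vDash\wkls+\PP$.
\end{lemma}

\begin{proof}
Since $s_b\notin K$, Fact~\ref{fact:ss} gives $\wkls$. The set $A=\{s_0,\dots,s_b\}\cap K$ is in $\Cod(M/K)$, and $k\in L$ iff $|A\cap[0,x]|>k$ for some $x\in K$. So $L$ is a $\Sigma^0_1$-definable proper cut of $(K,\Cod(M/K))$. Instances and solutions on $[0,b]$ have codes in $K$, so Fact~\ref{fact:transfer} applies.
\end{proof}

\section{Types along a cut}\label{sec:types}

Fix $(M,\X)\vDash\rcas$ and $c\in M$. To a coded increasing sequence $t=(t_0,\dots,t_k)$ with $t_0\geq c$ we associate a finite structure. Its universe is $[0,t_k]$, its relations are the order and the graphs of $+$ and $\cdot$, and it has constants for $0,\dots,c$ and for $t_0,\dots,t_k$. We write $t\uh j$ for $(t_0,\dots,t_j)$. For a tuple $\bar x$ in this structure, let $\tp^0_t(\bar x)$ be the set of atomic formulas that it satisfies, and let
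\[
\tp^{r+1}_t(\bar x)=\{\tp^r_t(\bar x,y)\colon y\leq t_k\}.
\]
We use this notation only if $r$ is standard or $M\vDash\IS_1$. In both cases the recursion can be carried out in $M$ and defines a $\Delta_1$ function. The value $\tp^r_t(\bar x)$ is bounded in terms of $r$, $c$, $k$ and the length of $\bar x$, independently of the numbers $t_j$.

Suppose that $t,t'$ have the same length and $\tp^r_t(\bar x)=\tp^r_{t'}(\bar y)$. Then:
\begin{enumerate}
\item[$(*)$] $\bar x$ and $\bar y$ satisfy the same atomic formulas. If all entries of $\bar x$ are at most $t_j$, then all entries of $\bar y$ are at most $t'_j$, and $\tp^r_{t\uh j}(\bar x)=\tp^r_{t'\uh j}(\bar y)$.
\end{enumerate}
This follows by induction on $r$, because the bounds $t_j,t'_j$ are named by the same constant. The statement is $\Pi_1$, so the induction is available in $M$ when $M\vDash\IS_1$.

Now let $L$ be a $\Sigma^0_1$-definable proper cut. Let $(a_k)_{k\in L}$ and $(a'_k)_{k\in L}$ be increasing sequences with $a_0,a'_0\geq c$ such that the maps $k\mapsto a\uh k$ and $k\mapsto a'\uh k$ are $\Sigma^0_1$-definable. Let $K$ and $K'$ be the initial segments in which they are cofinal. For $\bar x$ in $K$ and $\bar y$ in $K'$, write $\bar x\equiv_r\bar y$ if $\tp^r_{a\uh k}(\bar x)=\tp^r_{a'\uh k}(\bar y)$ for all sufficiently large $k\in L$.

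\begin{lemma}\label{lem:bf}
If $\bar x\equiv_{r+1}\bar y$, then for every $x\in K$ there is $y\in K'$ with $(\bar x,x)\equiv_r(\bar y,y)$, and vice versa.
\end{lemma}

\begin{proof}
Choose $k_0\in L$ such that $x\leq a_{k_0}$ and the equalities witnessing $\bar x\equiv_{r+1}\bar y$ hold from $k_0$ on. For $k\in L$ with $k\geq k_0$, say that $y\leq a'_{k_0}$ \emph{works at} $k$ if $\tp^r_{a\uh k}(\bar x,x)=\tp^r_{a'\uh k}(\bar y,y)$. By the definition of types and $(*)$, at each such $k$ some $y$ works. Also by $(*)$, if $y$ works at $k$, then it works at every $k'\in[k_0,k]$.

Suppose that every $y\leq a'_{k_0}$ fails at some $k\in L$. This is a $\Sigma^0_1$ property of $y$. By $\BS^0_1$, the numbers $k$ and the witnesses for $k\in L$ can be bounded, so the numbers $k$ can be chosen below a single $k^*\in L$. Then nothing works at $k^*$, a contradiction. Hence some $y$ works at every $k$. The other direction is symmetric.
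\end{proof}

\section{The axiomatization}\label{sec:axioms}

We first study limit cuts and then prove a self-embedding theorem. Together they give Theorem~\ref{thm:main}.

\subsection{Limit cuts}

If $\ell\colon M\to[0,b]$ is convergent, then $\lim\ell$ is indeed a cut below $b$: it contains $0$, and it is closed under successor because $u<\ell(t)<u+1$ is impossible. Moreover,
\[
\lim(b-\ell)=\{u\leq b\colon b-u\notin\lim\ell\}.
\]

Part (b) of the next lemma is a variant of Slaman's theorem that $\Delta_2$-induction implies $\BS_2$ \cite{slaman}. The proof borrows the latest appearance record from automata theory.

\begin{lemma}\label{lem:exist}
Let $M\vDash\BS_1+\expax$.
\begin{enumerate}[(a)]
\item Every $\Sigma_1$-definable proper cut is a limit cut.
\item $M$ has a limit cut iff $M\nvDash\BS_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $A$ is a $\Delta_1$-definable unbounded set enumerated by the cut, take $\ell(t)=|A\cap[0,t]|$.

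(b) A convergent function takes each of its boundedly many values only on a bounded set, which contradicts $\BS_2$. For the converse, by (a) we may assume $M\vDash\IS_1+\neg\BS_2$. By Hirst's theorem \cite{hirst}, there is a $\Delta_1$-definable colouring $g\colon M\to[0,m)$ in which every colour class is bounded.

Let $\ell(t)$ be the following list of all $m$ colours. The colours not occurring on $[0,t]$ come first, in their natural order. The rest follow in the order of their last occurrences on $[0,t]$. We identify such lists, ordered lexicographically, with the numbers below $m!$.

Fix a list $u$, and take $t_0$ beyond all occurrences of its last entry. By $\IS_1$, the set $E$ of colours occurring after $t_0$ is coded, and all its members occur in some interval $(t_0,t_1]$. For all $t\geq t_1$, the list $\ell(t)$ begins with one and the same list $\lambda$ of the colours outside $E$. Now $\lambda$ contains the last entry of $u$, but it is shorter than $u$ because $E\neq\emptyset$. So $u$ does not extend $\lambda$. Their first difference decides whether $\ell(t)<u$ or $\ell(t)>u$, in the same way for all $t\geq t_1$.
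\end{proof}

\begin{lemma}\label{lem:mirror}
Let $\ell\colon M\to[0,b]$ be convergent. Then $\lim\ell$ satisfies $\PP$ iff $\lim(b-\ell)$ does.
\end{lemma}

\begin{proof}
Put $L=\lim\ell$, and let $S\subseteq[0,b]$ be coded with $S\cap L$ cofinal in $L$. For each $u>L$, the maximum of $S\cap[0,u]$ lies above $L$. Hence $\{b-x\colon x\in S\}$ meets $\lim(b-\ell)$ cofinally. The map $x\mapsto b-x$ turns instances on $[0,b]$ into instances and solutions into solutions. This proves one implication, and the other follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:ads}
Let $(M,\X)\vDash\rcas+\ads$, and let $\ell\colon M\to[0,b]$ be convergent. Then $\lim\ell$ or $\lim(b-\ell)$ is $\Sigma^0_1$-definable in $(M,\X)$.
\end{lemma}

\begin{proof}
Order $M$ by comparing the pairs $(\ell(x),x)$ lexicographically. By $\ads$, there is an unbounded $S\in\X$ on which $\ell$ or $b-\ell$ is nondecreasing; say it is $\ell$. If $u\in\lim\ell$, then $\ell(x)>u$ for some $x\in S$. Conversely, if $\ell(x)>u$ for some $x\in S$, then the same holds for all later elements of $S$, so $u\in\lim\ell$ by convergence. Thus $\lim\ell=\{u\colon\exists x{\in}S\ \ell(x)>u\}$.
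\end{proof}

\subsection{Self-embeddings}

\begin{theorem}\label{thm:embed}
Let $(M,\X)$ be a countable model of $\rcas$ with $M\vDash\IS_1$. Let $L$ be a $\Sigma^0_1$-definable cut and $L<b\leq c$. Then there are a sparse sequence $(s_0,\dots,s_b)$ with $s_0>c$ and an isomorphism from $M$ onto $M[s,L]$ that fixes $[0,c]$ pointwise.
\end{theorem}

\begin{proof}
Let $(a_k)_{k\in L}$ enumerate an unbounded set in $\X$. Primitive recursive functions are total in $M$, so we may replace $a_k$ by $2_{2k+1}(a_k+c)$. Then $a_0>c$, each $a\uh k$ is sparse, and the map $k\mapsto a\uh k$ is still $\Sigma^0_1$-definable.

We use the types of Section~\ref{sec:types} with constants for $[0,c]$. The function $k\mapsto\tp^c_{a\uh k}(\emptyset)$ on $L$ is $\Sigma^0_1$-definable and has bounded range. By Fact~\ref{fact:cm}, it extends to a coded sequence $(\tau_k)_{k\leq b}$. Consider the following property of $k\leq b$:
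\begin{quote}
there is a sparse $t=(t_0,\dots,t_k)$ with $t_0>c$ such that $\tp^c_{t\uh j}(\emptyset)=\tau_j$ for all $j\leq k$.
\end{quote}
It holds for all $k\in L$, as witnessed by $a\uh k$. It is $\Sigma_1$ with number parameters only, so by $\IS_1$ it also holds for some $k>L$. Extend a witness to a sparse sequence $(s_0,\dots,s_b)$.

Apply Lemma~\ref{lem:bf} to $(a_k)_{k\in L}$ and $(s_k)_{k\in L}$, for which $K=M$ and $K'=M[s,L]$. We have $\emptyset\equiv_c\emptyset$, and $c$ is nonstandard. So the pairs of tuples of standard length $n$ with $\bar x\equiv_{c-n}\bar y$ form a back-and-forth system. By countability and $(*)$, it yields an isomorphism. The isomorphism fixes each number in $[0,c]$, because these numbers are named by constants.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\rcas+\PP$ proves $\RR(\PP)$. Let $(M,\X)$ be a countable model of $\rcas+\PP$. Then $M\vDash\BS_1+\expax$. Let $\ell\colon M\to[0,b]$ be convergent. By Lemma~\ref{lem:ads}, some $L\in\{\lim\ell,\lim(b-\ell)\}$ is $\Sigma^0_1$-definable. It satisfies $\PP$ by Fact~\ref{fact:transfer}, so $\lim\ell$ satisfies $\PP$ by Lemma~\ref{lem:mirror}. This gives $\Cut(\PP)$. If $M\vDash\IS_1$, then Theorem~\ref{thm:embed} applied to $L$ gives $\Rfl(\varphi)$ for every $\varphi$.

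Conversely, let $\sigma$ be a first-order sentence provable in $\rcas+\PP$, and let $M\vDash\RR(\PP)$. We show that $M\vDash\sigma$.

\emph{Case 1: $M\vDash\BS_2$.} The $\Delta_1$-definable sets expand $M$ to a model of $\rca+\BS^0_2$, so $M\vDash\sigma$ by Theorem~\ref{thm:hwang}.

\emph{Case 2: $M\nvDash\IS_1$.} The $\Delta_1$-definable sets expand $M$ to a model of $\rcas$ with a $\Sigma_1$-definable proper cut. This cut satisfies $\PP$ by Lemma~\ref{lem:exist}(a) and $\Cut(\PP)$. By Fact~\ref{fact:transfer} the expansion satisfies $\PP$, and hence $\sigma$.

\emph{Case 3: $M\vDash\IS_1+\neg\BS_2$.} By Lemma~\ref{lem:exist}(b), there is a convergent $\ell\colon M\to[0,b]$. By $\Rfl(\sigma)$, there are a limit cut $L<b$ and a sparse $s$ with $s_0>b$ such that $M$ and $K=M[s,L]$ agree on $\sigma$. By $\Cut(\PP)$ and Lemma~\ref{lem:segment}, $(K,\Cod(M/K))\vDash\rcas+\PP$. So $\sigma$ holds in $K$, and therefore in $M$.
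\end{proof}

The proof relativizes to a set $X$, once $X$ is added as a predicate to the finite structures of Section~\ref{sec:types}. Hence the universal closures of the relativized axioms axiomatize the $\Pi^1_1$ consequences of $\rcas+\PP$. The proof also gives information about proof size.

\begin{corollary}
$\rcas+\PP$ is polynomially simulated by $\RR(\PP)+\neg\BS_2$ with respect to all first-order sentences.
\end{corollary}

\begin{proof}
As in \cite{kowalik}, we may use a finite axiomatization of $\rcas$. Cases 2 and 3 describe two fixed interpretations of $\rcas+\PP$, the second one with parameters. Their verification does not depend on $\sigma$. Translate a given proof of $\sigma$ along both interpretations, and combine the results using the single axiom $\IS_1\Rightarrow\Rfl(\sigma)$. This takes polynomial time.
\end{proof}

\section{Piecewise collection}\label{sec:pb}

The two lemmas of this section together prove Theorem~\ref{thm:pb}.

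\begin{lemma}
$\rcas+\neg\IS^0_1$ proves $\PB(\varphi)$ for every first-order $\varphi$.
\end{lemma}

\begin{proof}
Take a model with a $\Sigma^0_1$-definable cut $L<b_0$ and an unbounded set enumerated as $(a_k)_{k\in L}$. Use Section~\ref{sec:types} with $c=0$ and $a'=a$. Let $r\in\omega$ bound the quantifier rank of $\varphi$, written with graphs in place of terms. By Lemma~\ref{lem:bf} and induction on rank, tuples related by $\equiv_r$ agree on $\varphi$. The values $\tp^{r+1}_{a\uh k}(x,p)$ lie below some $D$ that depends only on $r$ and $b_0$. Put $d=D^{b_0+1}$.

Suppose $\forall x{<}b\,\exists y\,\varphi(x,y,p)$, and choose $k_0\in L$ with $b,p\leq a_{k_0}$. By Fact~\ref{fact:cm}, the function $(x,k)\mapsto\tp^{r+1}_{a\uh k}(x,p)$, for $x<b$ and $k_0\leq k\in L$, extends to a coded $g\colon[0,b)\times[0,b_0]\to[0,D)$. Partition $[0,b)$ into $d$ parts according to the row $g(x,\cdot)$.

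Consider a nonempty part, an element $x$ of it, and $y\leq a_k$ with $\varphi(x,y,p)$. Every $x'$ in this part satisfies $(x,p)\equiv_{r+1}(x',p)$. So there is $y'$ with $(x,p,y)\equiv_r(x',p,y')$. Then $\varphi(x',y',p)$ holds, and $y'\leq a_k$ by $(*)$.
\end{proof}

\begin{lemma}
Every countable recursively saturated model $M$ of $\BS_1+\expax$ and piecewise collection expands to a model of $\rcas+\neg\IS^0_1$.
\end{lemma}

\begin{proof}
For a binary string $\rho$, let $\delta(i,x,\rho)$ say that a witness $y\leq|\rho|$ for the $i$-th $\Sigma_1$ formula at $x$ can be verified using $\rho$ as an initial segment of the oracle. This relation is elementary and preserved under extensions of $\rho$.

Given a parameter $d$, a \emph{condition} of length $z$ is a pair $(\rho,T)$ with the following properties. The string $\rho$ has length $z$ and contains at most $d$ ones. The function $T$ assigns a number $T(i,b)\leq b$ to each pair $\langle i,b\rangle<z$, and for all initial segments $\rho'$ of $\rho$,
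\begin{equation}\label{eq:last}
\delta(i,T(i,b),\rho')\;\Rightarrow\;\forall x{\leq}b\ \delta(i,x,\rho').
\end{equation}
Every string with at most $d$ ones is part of a condition: let $T(i,b)$ be an $x\leq b$ whose witness appears last, or does not appear at all. Restrictions of conditions are conditions, and the conditions of a given length form a coded set.

A \emph{$b$-extension} of a condition is an extension whose string has a one at some place $\geq b$. For $n\in\omega$, define smallness as follows. No condition is \emph{$0$-small}. A condition is \emph{$(n+1)$-small} if, for some $b$, all its $b$-extensions are $n$-small. Any larger $b$ then works too. By induction, $n$-small implies $(n+1)$-small.

A finite set $F$ \emph{blocks} a coded set $Y$ of conditions if, for some $z$ exceeding the elements of $F$ and the lengths of the members of $Y$, no condition of length $z$ extends a member of $Y$ and has ones at all places in $F$. This is a $\Sigma_1$ property, and it is preserved by increasing $z$ or $F$.

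\smallskip
\noindent\emph{Claim.} For each $n\in\omega$ there is $m_n\in M$ such that, for every $d$, every coded set of $n$-small conditions is blocked by a set of size at most $m_n$.
\smallskip

For $n=0$ take $m_0=0$. Let $X$ be a coded set of $(n+1)$-small conditions. Apply piecewise collection to the formula `if $x\in X$, then all $y$-extensions of $x$ are $n$-small', with parameters $X$ and $d$. It splits $X$ into $d_n$ parts, where $d_n$ does not depend on $X$ or $d$.

For each part $Y$, a single $b$ witnesses that all members of $Y$ are $(n+1)$-small. We may take $b$ above their lengths. Consider the conditions of length $b+1$ that extend a member of $Y$ and have a one at place $b$. They form a coded set of $n$-small conditions, which is blocked by some $F$ of size at most $m_n$. Then $F\cup\{b\}$ blocks $Y$.

Since blocking is $\Sigma_1$, we can use $\BS_1$ to collect such sets, with their witnesses $z$, for all the parts. Their union blocks $X$. So $m_{n+1}=d_n(m_n+1)$ works, and the claim is proved.

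By recursive saturation, fix $d$ such that $m_n=d$ satisfies the claim for all $n$. Call a condition \emph{large} if it is not $n$-small for any $n$. No set of size at most $d$ blocks the singleton of the empty condition, so the empty condition is large. A large condition has, for each $b$ and $n$, a $b$-extension that is not $n$-small. By recursive saturation, it has a large $b$-extension.

Letting $b$ run through a cofinal $\omega$-sequence, we get a chain of conditions. The union of their strings is the characteristic function of an unbounded set $A$. All initial segments of $A$ are coded, so $\idz(A)$ holds. By \eqref{eq:last}, $\BS_1(A)$ holds too, since the stage at which a witness appears for $T(i,b)$ bounds witnesses for all $x\leq b$. By Fact~\ref{fact:ss}, the $\Delta_1(A)$-definable sets give a model of $\rcas$. As $A$ has no subset of size $d+1$, the scheme $\IS^0_1$ fails.
\end{proof}

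\section{Unbounded quantifier complexity}\label{sec:unbounded}

Fix a standard $n\geq2$. We will construct a model $K_W\vDash\IS_1+\neg\BS_2$ for every $W\subseteq\omega\setminus\{0\}$. These models will agree on $\Sigma_{n-1}$ sentences, $K_\emptyset$ will expand to $\wkls+\rt$, and $W$ will be definable in $K_W$. A counting argument will then show that reflection fails in most of them.

Let $Z$ be the halting set, viewed as a binary sequence. By cone avoidance for $\rt$ \cite{seetapun} and for weak K\"onig's lemma \cite{js}, there is a countable Scott set that satisfies $\rt$ and omits $Z$. Let $N$ be a countable recursively saturated model of $\pa$ with this standard system \cite[Chapter 15]{kaye-book}. Fix a nonstandard $e\in N$.

\subsection{A tree of intervals}

Choose a strictly increasing primitive recursive function $B$, with $B(x)>x$, that provably in $\pa$ has the following properties.
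\begin{enumerate}[(B1)]
\item Every function into $[0,x)$ whose domain consists of tuples of length below $2n$ with entries at most $x$ has a code below $B(x)$.
\item Let $q\leq(x+1)^{2n+1}$, and let the $q$-tuples of two-element subsets of $[0,B(x))$ be coloured with at most $2^{x(2_x(x)+1)}$ colours. Then there are three-element sets $T_1,\dots,T_q\subseteq[0,B(x))$ such that $[T_1]^2\times\dots\times[T_q]^2$ is monochromatic.
\end{enumerate}
The second requirement can be met because the finite product Ramsey theorem has primitive recursive bounds. In $N$, define
\[
h(x)=2B(x)(x+1)+1,\qquad F_0=B,\qquad F_{m+1}(x)=F_m^{(h(x))}(x),
\]
where the superscript denotes iteration. As with the Ackermann hierarchy, $F_m(x)$ increases with $m$ and $x$, each primitive recursive function is dominated by some standard $F_m$, and the relation $F_m^{(k)}(x)=y$ is primitive recursive.

A \emph{node of depth $j<e$} is a sequence $p=(x_0,\dots,x_j)\in N$ such that $x_0=e$ and, for each $i<j$,
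\[
x_{i+1}=F_{e-i-1}^{(k_i)}(x_i)\quad\text{for some }1\leq k_i<h(x_i).
\]
Its \emph{interval} is $[x_j,F_{e-j}(x_j))$. The intervals of its immediate successors are disjoint subintervals of this one, ordered by $k_j$. Write
\[
k_j=1+(zB(x_j)+v)(x_j+1)+w,\qquad z<2,\quad v<B(x_j),\quad w\leq x_j,
\]
and call $(z,v)$ the \emph{label} of the successor. Successors with $z=0$ lie to the left of those with $z=1$.

Let $\exists w\,\eta(y,w)$ be a universal $\Sigma_1$ formula, with $\eta\in\Delta_0$. There are $x_j+1$ successors with a given label $(z,v)$. So one of their intervals contains none of the numbers $\min\{w\colon\eta(y,w)\}$ for $y<x_j$. Let $p^\frown(z,v)$ be the leftmost such successor. This operation is definable in $N$.

A \emph{branch} is a sequence of nodes $p_j=(x_0,\dots,x_j)$, $j\in\omega$, such that $p_{j+1}=p_j{}^\frown(Z(j),v_j)$ for some numbers $v_j$. Its \emph{cut} is the initial segment of $N$ in which the $x_j$ are cofinal.

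\begin{lemma}\label{lem:branch}
Let $K$ be the cut of a branch.
\begin{enumerate}[(a)]
\item $K\vDash\IS_1$.
\item The set $\omega$ and the maps $j\mapsto x_j$ and $j\mapsto v_j$ are definable in $K$ from $e$, by formulas that do not depend on the branch.
\item In $K$ there is a convergent function with values in $[0,2^e]$ whose limit is a cut $L_Z$ that does not depend on the branch.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $x_{j+1}\geq F_m(x_j)$ for all standard $m$. So $K$ is closed under primitive recursive functions, and primitive recursive relations are absolute between $K$ and $N$. All elements of $K$ from $x_j$ on lie in the interval of $p_j$.

(a) If $y<x_j$ and $K\vDash\exists w\,\eta(y,w)$, then the least witness is in $K$ but not in the interval of $p_{j+1}$. So it is below $x_{j+1}$. Thus $K$ satisfies strong $\Sigma_1$-collection, and hence $\IS_1$.

(b) The node $p_{j+1}$ is the rightmost successor of $p_j$ whose last term is in $K$. Consider the nodes in $K$ that are obtained from $(e)$ by always passing to the rightmost existing successor. They include all the $p_j$. None has nonstandard depth, since it would then contain the cofinal sequence $(x_j)_{j\in\omega}$. This defines $\omega$ and the branch, and $v_j$ can be computed from $p_{j+1}$.

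(c) Given $t$, start from $(e)$ and, for as long as possible, pass to the rightmost successor whose last term is at most $t$. Let $z_0,z_1,\dots$ be the first components of the labels met, and put $\ell(t)=\sum_iz_i2^{e-1-i}$. This function is primitive recursive in $t$ and $e$. If $x_j\leq t\in K$, then the first $j$ steps follow the branch. So the first $j$ of the $e$ binary digits of $\ell(t)$ form $Z\uh j$. Since $Z\notin\SSy(N)$, the digits of each $u<2^e$ differ from $Z$ at some standard place. Hence $\ell$ is convergent, and its limit is the set $L_Z$ of those $u<2^e$ that lexicographically precede $Z$.
\end{proof}

\begin{lemma}\label{lem:good}
Let $G\in N$ map binary strings of length below $e$ to nodes, with $G(\emptyset)=(e)$ and each $G(\rho z)$ of the form $G(\rho)^\frown(z,v)$. Then the cut $K$ of the branch $p_j=G(Z\uh j)$ expands to a model of $\wkls+\rt$.
\end{lemma}

\begin{proof}
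In $N$, for $t<e$, let $Z_t$ be the string of length $t$ given by $t$ steps of the enumeration of $Z$. Let $g(t)$ be the last term of $G(Z_t)$. For standard $t$, the string $Z_t$ equals $Z\uh t$ or precedes it lexicographically, so $g(t)\leq x_t$. On the other hand, for each $j\in\omega$ and all large standard $t$, the string $Z_t$ extends $Z\uh j$, so $g(t)\geq x_j$.

Therefore $s_t=t+\max_{t'\leq t}g(t')$ is a coded increasing sequence with $N[s,\omega]=K$. By the choice of $N$, the cut $\omega$ satisfies $\rt$. Apply Lemma~\ref{lem:segment}.
\end{proof}

\subsection{Hiding a set in a cut}

We now choose the labels $v_j$. We use a family of addresses with ranks $1,\dots,n$, each carrying a sign and an $\omega$-sequence of values. The sign will tell whether the sequence is coded. Values of rank $1$ are written into the labels, while a value of higher rank is recorded only through signs of the next lower rank. The signs of rank $n$ spell out $W$.

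Let $p=(x_0,\dots,x_j)$ be a node with $j\geq1$. An \emph{address of level $j$} over $p$ is a tuple
\[
\alpha=(j_1,u_1,j_2,u_2,\dots,u_{d-1},j_d)
\]
with $1\leq d\leq n$, $1\leq j_1<\dots<j_d=j$, and $u_i<x_{j_i}$ for $i<d$. Its \emph{rank} is $n+1-d$. All its entries are at most $x_{j-1}$. The only address of level $j$ and rank $n$ is $(j)$. An address $\alpha$ of level $j$ and rank above $1$ has the \emph{children} $(\alpha,u,l)$, for $u<x_j$ and $l>j$.

We need a standard lemma on automorphisms, due to Kotlarski, Smory\'nski and Vencovsk\'a (see \cite[Chapter 8]{kossak-schmerl}).

\begin{lemma}\label{lem:ksv}
Let $c\geq e$. If tuples $\bar u,\bar v$ in $N$ satisfy the same formulas with a parameter $y\leq2_e(c)$, then some automorphism of $N$ maps $\bar u$ to $\bar v$ and fixes $[0,c]$ pointwise.
\end{lemma}

\begin{proof}
Put $d_i=2_{e-2i}(c)$ for $i\in\omega$. Suppose that two tuples agree over parameters up to $d_i$, and add an element to one of them. For finitely many formulas, the truth table of the longer tuple over parameters up to $d_{i+1}$ has a code below $d_i$. So the other tuple has an extension with the same table. By recursive saturation, it has one extension that works for all formulas. A back-and-forth construction now gives the automorphism.
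\end{proof}

\begin{lemma}\label{lem:H}
There is a function $H\in N$ that assigns numbers
\[
H_0(p,\alpha,l)<H_1(p,\alpha,l)<H_2(p,\alpha,l)<x_j
\]
to each node $p=(x_0,\dots,x_j)$ with $j\geq1$, each address $\alpha$ of level $j$ over $p$, and each $l$ with $j<l<e$, so that the following holds. Call a coded function a \emph{selection at $p$} if it assigns to each $(\alpha,l)$ one of the corresponding pairs $(H_0,H_1)$ and $(H_1,H_2)$. Let $H^{>j}$ be the restriction of $H$ to nodes of depth above $j$. Then for any selections $\xi,\xi'$ at $p$, some automorphism of $N$ maps $\xi$ to $\xi'$ and fixes $p$, $H^{>j}$ and all numbers up to $x_{j-1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ksv}, it suffices to ensure, for all formulas $\psi$, all nodes $p$ of any depth $j\geq1$ and all selections $\xi,\xi'$ at $p$, that
\[
\forall y\leq2_e(x_{j-1})\ \bigl(\psi(\xi,p,H^{>j},y)\Leftrightarrow\psi(\xi',p,H^{>j},y)\bigr).
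\]
For each $\psi$ this is a first-order condition on $H$. By recursive saturation, it is enough to handle finitely many formulas.

We do so inside $N$, by downward recursion on $j$. Suppose that $H^{>j}$ is defined and $p$ has depth $j$. Put $x=x_{j-1}$, so that $e\leq x$ and $B(x)\leq x_j$. There are at most $(x+1)^{2n+1}$ pairs $(\alpha,l)$. Consider the functions $\xi$ that assign to each of them an increasing pair of numbers below $B(x)$. Colour $\xi$ by the truth table of the given formulas over $y\leq2_e(x)$. Then (B2) provides the required triples.
\end{proof}

\begin{definition}
Let $W\subseteq\omega\setminus\{0\}$. Suppose we are given a branch and a \emph{value} $\val(\alpha,l)$ for each address $\alpha$ of level $j\in\omega$ over $p_j$ and each standard $l>j$. The \emph{sign} $\varepsilon(\alpha)\in\{0,1\}$ is defined as follows. The address $(j)$ has sign $1$ iff $j\in W$, and a child $(\alpha,u,l)$ has sign $1$ iff $u=\val(\alpha,l)$. These data form a \emph{$W$-configuration} if the following hold.
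\begin{enumerate}[(C1)]
\item For each $l$, the function $\val(\cdot,l)$ on addresses of level below $l$ is coded in $N$, and $v_l$ is the code of its restriction to addresses of rank $1$.
\item If $\alpha$ has level $j$, then $\val(\alpha,l)$ is $H_0(p_j,\alpha,l)$ or $H_1(p_j,\alpha,l)$.
\item For each $j$ there is $l_0\in\omega$ such that, for all $\alpha$ of level $j$ and all $l>l_0$,
\begin{equation}\label{eq:val}
\val(\alpha,l)=H_{\varepsilon(\alpha)\cdot Z(l)}(p_j,\alpha,l).
\end{equation}
\end{enumerate}
We write $K(\Gamma)$ for the cut of the branch of a configuration $\Gamma$.
\end{definition}

There is a unique $W$-configuration $\Gamma_W$ in which \eqref{eq:val} holds for all $l>j$. Indeed, suppose that $p_l$ and the values $\val(\cdot,l')$ for $l'<l$ are known. They determine the signs of addresses of level below $l$. Then \eqref{eq:val} determines $\val(\cdot,l)$, and (C1) determines $v_l$ and $p_{l+1}$. Here $v_l<B(x_l)$ by (B1). Each step uses only finitely much of $Z$ and $W$, so the functions involved are coded. Put $K_W=K(\Gamma_W)$.

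\begin{lemma}\label{lem:expand}
$K_\emptyset$ expands to a model of $\wkls+\rt$, and every $K_W$ expands to a model of $\rcas+\neg\IS^0_1$.
\end{lemma}

\begin{proof}
The recursion just described can be run in $N$ with any two binary strings of equal length below $e$ in place of $Z$ and $W$. Using only strings of zeros for $W$, we get a function $G$ as in Lemma~\ref{lem:good} whose branch is that of $\Gamma_\emptyset$.

Using all pairs of strings, we get fewer than $4^e$ nodes, among them all nodes on the branch of $\Gamma_W$. Their last terms give an unbounded set in $\Cod(N/K_W)$ with no subset of size $4^e\in K_W$. So $(K_W,\Cod(N/K_W))\vDash\wkls+\neg\IS^0_1$.
\end{proof}

\begin{lemma}\label{lem:define}
There is a formula $\theta$ such that, for all $W$ and all standard $j\geq1$, we have $K_W\vDash\theta(j,e)$ iff $j\in W$.
\end{lemma}

\begin{proof}
Let $\alpha$ have level $j$. We claim that $\varepsilon(\alpha)=0$ iff the values $\val(\alpha,l)$, for $j<l\in\omega$, are given by a sequence coded in $K_W$. If $\varepsilon(\alpha)=0$, they are given by $(H_0(p_j,\alpha,l))_{j<l<e}$. The terms of this sequence are below $x_j$, so its code is in $K_W$. If $\varepsilon(\alpha)=1$ and the values were coded, then comparing them with $H_1(p_j,\alpha,l)$ would show that $Z\in\SSy(N)$. This proves the claim.

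Values of rank $1$ are definable by (C1) and Lemma~\ref{lem:branch}(b). Since $\omega$ is definable, the claim turns a definition of the values of rank $m$ into a definition of the signs of rank $m$. If $\alpha$ has rank $m+1$, then $\val(\alpha,l)$ is the unique $u$ such that $(\alpha,u,l)$ has sign $1$. After $n$ steps we have defined the signs of the addresses $(j)$, and these give $W$.
\end{proof}

It remains to show that $\Sigma_{n-1}$ sentences cannot detect $W$. For an automorphism $\pi$ of $N$ and a configuration $\Gamma$, let $\pi\Gamma$ consist of the nodes $\pi p_j$ and the values $\val_{\pi\Gamma}(\pi\alpha,l)=\pi(\val_\Gamma(\alpha,l))$. Then $\pi$ restricts to an isomorphism between the two cuts. The next lemma allows us to change finitely many values of every address of a given level.

\begin{lemma}\label{lem:change}
Let $\Gamma$ be a $W$-configuration, and let $j\geq1$ and $l_0$ be standard. Let $f\in N$ assign $H_0(p_j,\alpha,l)$ or $H_1(p_j,\alpha,l)$ to each $(\alpha,l)$ with $\alpha$ of level $j$ and $j<l\leq l_0$. Then there is an automorphism $\pi$ fixing $p_j$ and all numbers up to $x_{j-1}$ such that $\pi\Gamma$ is a $W$-configuration with the following property: its values at addresses of level at most $j$ are given by $f$ where $f$ is defined, and agree with those of $\Gamma$ elsewhere.
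\end{lemma}

\begin{proof}
Define selections $\xi,\xi'$ at $p_j$ as follows. Where $\val$ is $H_0$ and $f$ is $H_1$, put $\xi=(H_0,H_1)$ and $\xi'=(H_1,H_2)$. Where $\val$ is $H_1$ and $f$ is $H_0$, put $\xi=(H_1,H_2)$ and $\xi'=(H_0,H_1)$. Everywhere else let both be $(H_0,H_1)$. These functions are coded by (C1). Let $\pi$ be given by Lemma~\ref{lem:H}.

The automorphism $\pi$ fixes every address of level at most $j$, and every value at a level below $j$. At level $j$ it maps $\xi(\alpha,l)$ to $\xi'(\alpha,l)$, so it moves the values as required.

The tree and the operation $p^\frown(z,v)$ are definable from $e$, which is fixed. So $\pi\Gamma$ has a branch and satisfies (C1). By the definition of signs, $\pi\alpha$ has the same sign in $\pi\Gamma$ as $\alpha$ has in $\Gamma$. Conditions (C2) and (C3) hold at levels up to $j$ by the previous paragraph. At a level $i>j$ they hold because $\pi$ fixes $H^{>j}$, so that $\pi(H_z(p_i,\alpha,l))=H_z(\pi p_i,\pi\alpha,l)$.
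\end{proof}

Let $\Gamma,\Gamma'$ be configurations, possibly for different sets $W$, and let $1\leq m\leq n$. Write $\Gamma\sim_{m,j}\Gamma'$ if they have the same node $p_j$ and the same values at all addresses of rank at most $m$ and level at most $j$. There are no addresses of level $0$, so $\Gamma\sim_{n,0}\Gamma'$ always holds.

\begin{lemma}\label{lem:retag}
Let $1\leq m<n$ and $\Gamma\sim_{m+1,j}\Gamma'$. For every standard $j'\geq j$ there is an automorphism $\pi$, fixing $[0,x_j]$ pointwise, such that $\pi\Gamma$ is a configuration and $\pi\Gamma\sim_{m,j'}\Gamma'$.
\end{lemma}

\begin{proof}
For $k=j,\dots,j'$ we find $\pi_k$ fixing $[0,x_j]$ pointwise such that $\Gamma_k=\pi_k\Gamma$ is a configuration and:
\begin{enumerate}[(i)]
\item $\Gamma_k\sim_{m,k}\Gamma'$;
\item $\Gamma_k$ and $\Gamma'$ agree on $\val(\alpha,l)$ whenever $\alpha$ has rank $m+1$ and level at most $k$, and $l\leq j'$.
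\end{enumerate}
Let $\pi_j$ be the identity, and suppose that $\pi_k$ is given with $k<j'$.

The label $v_k$ depends only on values of rank $1$ and level below $k$. So by (i), $\Gamma_k$ and $\Gamma'$ have the same node $p_{k+1}$, and hence the same addresses of level $k+1$.

An address of level $k+1$ and rank at most $m$ is a child, because $m<n$. Its sign is determined by $\val(\alpha,k+1)$ for its parent $\alpha$, which has rank at most $m+1$ and level at most $k$. By (i) and (ii), this sign is the same in both configurations. By (C3), there is therefore a standard $l_0\geq j'$ such that the two configurations agree on the values of all these addresses for $l>l_0$.

Apply Lemma~\ref{lem:change} to $\Gamma_k$ at level $k+1$, taking for $f$ the values of $\Gamma'$ with $l\leq l_0$. Composing the resulting automorphism with $\pi_k$ gives $\pi_{k+1}$ satisfying (i) and (ii). Finally, let $\pi=\pi_{j'}$.
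\end{proof}

\begin{lemma}\label{lem:agree}
If $0\leq m<n$ and $\Gamma\sim_{m+1,j}\Gamma'$, then $K(\Gamma)$ and $K(\Gamma')$ satisfy the same $\Sigma_m$ formulas with parameters in $[0,x_j]$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, both models are initial segments of $N$. Let $m\geq1$, and suppose that $K(\Gamma)\vDash\psi(\bar a,\bar y)$, where $\psi$ is $\Pi_{m-1}$ and the entries of $\bar a$ are at most $x_j$. Choose $j'\geq j$ such that the term $x_{j'}$ of $\Gamma$ bounds $\bar y$, and take $\pi$ from Lemma~\ref{lem:retag}.

Then $K(\pi\Gamma)\vDash\psi(\bar a,\pi\bar y)$, and $\pi\bar y$ is bounded by $\pi x_{j'}$. Since $\pi\Gamma\sim_{m,j'}\Gamma'$, the inductive hypothesis gives $K(\Gamma')\vDash\psi(\bar a,\pi\bar y)$. So $K(\Gamma')\vDash\exists\bar y\,\psi(\bar a,\bar y)$. The converse is symmetric.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
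We may assume $m\geq1$. Carry out the construction with $n=m+1$. By Lemma~\ref{lem:agree}, every $K_W$ satisfies the same $\Sigma_m$ sentences as $K_\emptyset$. By Lemma~\ref{lem:expand}, every $K_W$ therefore satisfies the $\Sigma_m$ consequences of $\wkls+\rt$, as well as all first-order consequences of $\rcas+\neg\IS^0_1$.

Let $\varphi(\langle j,y\rangle)$ be the formula $\theta(j,y)$ of Lemma~\ref{lem:define}, and suppose that $K_W\vDash\Rfl(\varphi)$. Apply this to the convergent function of Lemma~\ref{lem:branch}(c), with $b=c=2^e$. We obtain a sequence $s\in N$ and a cut $L$, equal either to $L_Z$ or to $\{u\leq b\colon b-u\notin L_Z\}$, such that
\[
W=\{j\in\omega\setminus\{0\}\colon N[s,L]\vDash\varphi(\langle j,e\rangle)\}.
\]
The right-hand side depends only on $s$ and $L$, and there are only countably many such pairs. Hence $\Rfl(\varphi)$ fails in some $K_W$. By Lemma~\ref{lem:branch}(a), this model does not satisfy $\IS_1\Rightarrow\Rfl(\varphi)$. That sentence is provable in $\rcas+\ads$, by Lemma~\ref{lem:ads} and Theorem~\ref{thm:embed}.

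For the last statement of the theorem, note that any $\Sigma_m$ axioms for $\RR(\PP)$ would be consequences of $\rcas+\rt$ and would imply this sentence.
\end{proof}

We end with two problems that our methods leave open. Reflection was obtained by applying $\ads$ to a linear order. The Erd\H{o}s--Moser principle $\mathsf{EM}$ gives no information about linear orders, so that argument does not apply to it. Also, all the models $K_W$ satisfy piecewise collection, so they say nothing about the complexity of that scheme.

\begin{question}
Does $\rcas+\mathsf{EM}$ prove $\IS_1\Rightarrow\Rfl(\varphi)$ for every $\varphi$?
\end{question}

\begin{question}
Does the theory in Theorem~\ref{thm:pb} have an axiomatization of bounded quantifier complexity?
\end{question}

\end{document}
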